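# Ellipticity and the theorem of iterates in all non-analytic Denjoy–Carleman classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürdös and Schindl proved that if $M$ is a strongly non-quasianalytic weight sequence, then every non-elliptic operator with analytic coefficients has an $M$-vector that is not of class $M$. We prove this for every Denjoy–Carleman class strictly larger than the analytic class, including the quasianalytic ones. Under a standard condition on $M$, the coefficients need only belong to the class itself, which is new even for Gevrey classes. We also characterize the Braun–Meise–Taylor classes in which the theorem of iterates forces ellipticity. Finally, we determine the optimal loss of Gevrey regularity forced by non-ellipticity of an analytic operator.

## 1. Introduction

Let $P=\sum_{|\alpha|\le d}a_\alpha D^\alpha$, where $D=-i\partial$ and $d\ge1$, have smooth coefficients on an open set $\Omega\subset\mathbb R^n$. Let $p$ be its principal symbol.

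For a positive sequence $M$ and a compact set $K\subset\Omega$, consider the estimates
$$\sup_K|\partial^\beta u|\le Ch^{|\beta|}M_{|\beta|}\quad(\beta\in\mathbb N_0^n),\qquad\qquad \|P^ku\|_{L^2(K)}\le Ch^kM_{dk}\quad(k\ge0).$$
The first defines the classes $\mathcal E^{[M]}(\Omega)$, and the second the spaces of vectors $\mathcal E^{[M]}(\Omega;P)$. In the Roumieu case $[M]=\{M\}$, the estimate is required on each $K$ for some $h>0$. In the Beurling case $[M]=(M)$, it is required on each $K$ for every $h>0$. The *theorem of iterates* is the equality $\mathcal E^{[M]}(\Omega;P)=\mathcal E^{[M]}(\Omega)$.

A *weight sequence* is a log-convex sequence with $M_0=1\le M_1$ and $M_k^{1/k}\to\infty$. We put $m_k=M_k/k!$. For $M_k=k!^s$ we write $G^s$ and $G^{(s)}$ for the Roumieu and Beurling classes.

A *weight function* [BMT] is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\omega(2t)=O(\omega(t))$, $\log t=o(\omega(t))$, and $\omega\circ\exp$ is convex. The spaces $\mathcal E^{[\omega]}$ are defined by the same estimates, using
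$$W^a_k=\sup_{t\ge1}t^ke^{-a\omega(t)}$$
and quantifying $a>0$ in the same way as $h$.

### Previous results

For elliptic operators, the theorem of iterates goes back to Kotake–Narasimhan [KN] and Komatsu [K]. Fürdös [F] proved it for elliptic $P$ with coefficients in $\mathcal E^{[M]}(\Omega)$, for weight sequences satisfying
$$m_k^{1/k}\nearrow\infty,\qquad M_{k+1}\le C^{k+1}M_k. \tag{1.1}$$

Métivier [M] proved the converse for analytic coefficients and the classes $G^s$, $s>1$. The strongest extension known to us is due to Fürdös and Schindl [FS2].

- If $M$ is strongly non-quasianalytic and $P$ is non-elliptic with analytic coefficients, then $\mathcal E^{(M)}(\Omega;P)\not\subset\mathcal E^{\{M\}}(\Omega)$ [FS2, Theorem 2.3].
- Coefficients in certain strictly smaller classes are also allowed. For $G^s$-vectors they may lie in $G^r$ with $1\le r<s$. The construction then gives $G^s$-vectors outside $G^{s'}$ for each $s'<(2ds-r)/(2d-1)$ [FS2, proof of Theorem 4.5].

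Two results limit what can be true. Let $P$ be hypoelliptic, of principal type, with analytic coefficients.

- Baouendi and Métivier [BM, Theorem 1.3] showed that for $s\ge1$ its $G^s$-vectors are locally in $G^{(ds-\delta)/(d-\delta)}$, where $\delta<1$ is the loss of derivatives in the local subelliptic estimate. In particular, its analytic vectors are analytic.
- If $\omega(t^2)=O(\omega(t))$, the theorem of iterates holds for $P$ in $\mathcal E^{[\omega]}$ [FS1, Theorem 1.1].

A non-elliptic example, with $\delta=2/3$, is
$$(D_1+ix_1^2D_2)(D_1+iD_2)^{d-1}\quad\text{on }\mathbb R^2. \tag{1.2}$$

### New results

In the three theorems below, $P$ is **not elliptic at $x_0\in\Omega$**.

**Theorem A.** *Let $M$ be a weight sequence with*
$$\inf_{k\ge1} m_k^{1/k}>0,\qquad \sup_{k\ge1} m_k^{1/k}=\infty. \tag{1.3}$$
*Assume one of the following:*

*(a) the coefficients of $P$ are analytic;*

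*(b) the coefficients are in $\mathcal E^{\{M\}}(\Omega)$, and $m_j^{1/j}\le Cm_k^{1/k}$ for all $1\le j\le k$.*

*Then there is a smooth $u\in\mathcal E^{\{M\}}(\Omega;P)$, analytic away from $x_0$, that is not of class $\{M\}$ in any neighbourhood of $x_0$.*

*If in addition $m_k^{1/k}\to\infty$ and the coefficients are in $\mathcal E^{(M)}(\Omega)$, which is then automatic in case (a), one can take $u\in\mathcal E^{(M)}(\Omega;P)$.*

Condition (1.3) says that $\mathcal E^{\{M\}}$ strictly contains the analytic class. For the analytic class itself the conclusion fails, by (1.2). Case (a) contains [FS2, Theorem 2.3]. It also covers, for instance, $M_k=k!\log(e+k)^{\gamma k}$ for every $\gamma>0$. Case (b), combined with [F], gives the exact converse of the elliptic theorem.

**Corollary.** *Let $M$ be a weight sequence satisfying (1.1). An operator with coefficients in $\mathcal E^{[M]}(\Omega)$ satisfies the theorem of iterates in $\mathcal E^{[M]}$ if and only if it is elliptic. In particular, this holds in $G^s$ for operators with $G^s$ coefficients, $s>1$.*

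**Theorem B.** *Let $\omega$ be a weight function with $\omega(t)=o(t)$ and $\omega(t^2)\ne O(\omega(t))$. If $P$ has analytic coefficients, then $\mathcal E^{(\omega)}(\Omega;P)\not\subset\mathcal E^{\{\omega\}}(\Omega)$.*

*Suppose moreover that*
$$\omega(rt)\le C_0r(1+\omega(t))\qquad(r,t\ge1), \tag{1.4}$$
*as is the case for concave $\omega$. Then $\mathcal E^{[\omega]}(\Omega;P)\not\subset\mathcal E^{\{\omega\}}(\Omega)$ whenever the coefficients are in $\mathcal E^{[\omega]}(\Omega)$.*

Together with [FS1], this shows that for $\omega(t)=o(t)$, Métivier's theorem holds in $\mathcal E^{[\omega]}$ **if and only if** $\omega(t^2)\neq O(\omega(t))$.

**Theorem C.** *Let $s>1$, and put*
$$s_1=\frac{2ds-1}{2d-1},\qquad s_2=\frac{3ds-2}{3d-2},\qquad\text{so that } s<s_1<s_2.$$

*(i) If the coefficients are in $G^s(\Omega)$, some smooth $u\in G^s(\Omega;P)$ is not of class $G^{(s_1)}$ near $x_0$.*

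*(ii) If the coefficients are analytic, some smooth $u\in G^s(\Omega;P)$ is not of class $G^{(s_2)}$ near $x_0$.*

Part (ii) is optimal for every $d$ and $s$, because by [BM] all $G^s$-vectors of (1.2) lie in $G^{s_2}$. We do not claim that $s_1$ is optimal in (i).

**Method.** As in [M], we superpose functions concentrated at a characteristic point. When the coefficients are no more regular than the class, we construct these functions by correcting a Gaussian. The correction comes from a Hilbert space lemma, which is a discrete instance of Hörmander's $L^2$ method [H]. The results quoted from [BM], [F] and [FS1] are used only for the Corollary and the sharpness statements.

## 2. Preliminaries

Write $Q_r=[-r,r]^n$. After a translation and a dilation we may assume that
$$x_0=0,\qquad Q_4\subset\Omega,\qquad p(0,\xi_0)=0,\qquad |\xi_0|=1.$$
We write $L\preceq M$ if $(L_k/M_k)^{1/k}$ is bounded, and $L\lhd M$ if it tends to $0$. We put $\omega_M(t)=\sup_{k\ge0}\log(t^k/M_k)$, and note that $\omega_M(t)/\log t\to\infty$. We use the convention $0^0=1$. Constants $C$ may change from line to line.

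For a compact set $K\subset\Omega$ define
$$A_j=\max_{\alpha,\,|\beta|=j}\sup_K|\partial^\beta a_\alpha|,\qquad l_k=\max\Big\{1,\ \max_{1\le j\le k}\frac{A_j^{1/j}}j\Big\},\qquad L^K_k=(kl_k)^k,\quad L_0^K=1.$$
Since $l_k$ is nondecreasing, $L=L^K$ satisfies
$$A_k\le L_k\ \ (k\ge1),\qquad k^k\le L_k,\qquad L_jL_k\le L_{j+k}.$$
If the coefficients are analytic, $l_k$ is bounded.

**Lemma 1.** *Let $M',M$ be positive sequences with $(M'_j)^{1/j}/j\le CM_k^{1/k}/k$ for $1\le j\le k$. If $A\preceq M'$, then $L^K\preceq M$. If $A\lhd M'$ and $M_k^{1/k}/k\to\infty$, then $L^K\lhd M$.*

*Proof.* Taking $j=1$ shows that $M_k^{1/k}/k$ is bounded below. So in the first case $l_k\le CM_k^{1/k}/k$. In the second case, $l_k\le C_\varepsilon+\varepsilon M_k^{1/k}/k$ for every $\varepsilon>0$. ∎

Suppose $F$ and $B_\alpha$ are holomorphic on the polydisc of radius $r$ about $x$. Applying Cauchy's inequalities $m$ times, and shrinking the radius by $r/m$ each time, gives
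$$\Big|\Big(\sum_{|\alpha|\le d} B_\alpha D^\alpha\Big)^mF(x)\Big|\le\Big(\sum_{|\alpha|\le d}\alpha!\,(m/r)^{|\alpha|}\sup|B_\alpha|\Big)^m\sup|F|. \tag{2.1}$$

**Lemma 2.** *There is $C=C(P,K)$ with the following property. Let $x\in K$, let $N\ge\max(1,dm)$ be an integer, and let $\mu\ge Nl_N$. If $|\partial^\beta F(x)|\le\mu^{|\beta|}$ for $|\beta|\le dm$, then*
$$|P^mF(x)|\le C^N\mu^{dm}.$$

*Proof.* We may assume $m\geq1$. Replace $F$ and the $a_\alpha$ by their Taylor polynomials of degree $dm$ at $x$. This does not change $P^mF(x)$. On the polydisc of radius $r=N/(2en\mu)$ we then have
$$|F|\le e^{nr\mu}\le e^N,\qquad |a_\alpha|\le A_0+\sum_{j\ge1}(enrl_N)^j\le A_0+1.$$
Now apply (2.1), using $m/r\le2en\mu$. ∎

Taking $N=dk$ and $\mu=CNl_N$, we see that a function $F$ analytic near a compact subset of $K$ satisfies $|P^kF|\le C^{k+1}L^K_{dk}$ on that subset.

**Lemma 3.** *Let $L=L^K$ and $\sigma=1+\omega_L$. Then $\sigma(t)\le t$ for $t\ge2$, and $\sigma(rt)\le3r\sigma(t)$ for $r\ge1$, $t>0$.*

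*Proof.* The first bound follows from $L_k\ge k^k$, which gives $\omega_L(t)\le t/e$.

For the second, we estimate $k\log(rt/(kl_k))$ for $k\ge1$. If $k\ge r$, put $j=\lfloor k/r\rfloor$. The term is then at most $k\log(t/(jl_j))\le2r\omega_L(t)$. If $k<r$, it is at most $k\log(r/k)+k\log(t/l_1)\le r+r\omega_L(t)$. ∎

The next lemma turns an approximate null vector of an almost normal operator into a vector all of whose iterates are controlled.

**Lemma 4.** *Let $T$ be a bounded operator on a Hilbert space $\mathcal H$, and let $\kappa>0$ satisfy $\|T^*T-TT^*\|\le\kappa^2/2$. Given $f\in\mathcal H$, put $\varepsilon=\sqrt2\,\|Tf\|/\kappa$. Then there is $v\in\mathcal H$ with*
$$\|v-f\|\le\varepsilon,\qquad\|T^kv\|\le\varepsilon\kappa^k\sqrt{k!}\quad(k\ge1).$$

*Proof.* On sequences $g=(g_k)_{k\ge0}$ in $\mathcal H$, define the formally adjoint operators
$$(Xg)_k=Tg_k-\kappa\sqrt{k+1}\,g_{k+1},\qquad(X^\dagger g)_k=T^*g_k-\kappa\sqrt k\,g_{k-1},$$
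where $g_{-1}=0$. For finitely supported $g$, the cross terms in the squared $\ell^2$ norms of $Xg$ and $X^\dagger g$ coincide. Hence
$$\|X^\dagger g\|^2-\|Xg\|^2=\sum_k\big(\|T^*g_k\|^2-\|Tg_k\|^2+\kappa^2\|g_k\|^2\big)\ge\frac{\kappa^2}2\|g\|^2.$$
The functional $X^\dagger g\mapsto\langle g_0,Tf\rangle$ is therefore well defined and has norm at most $\varepsilon$. By the Riesz theorem there is $w\in\ell^2(\mathcal H)$ with $\|w\|\le\varepsilon$ and $Xw=(Tf,0,0,\dots)$.

Thus $X\big((f,0,0,\dots)-w\big)=0$. For $v=f-w_0$, this says that $T^kv=-\kappa^k\sqrt{k!}\,w_k$ for all $k\ge1$. ∎

## 3. Wave packets

In this section $L=L^{Q_4}$ and $\sigma=1+\omega_L$. From now on $\|\cdot\|$ denotes the norm of $L^2(\mathbb R^n)$ or the corresponding operator norm. Let $\Pi_\lambda$ be the Fourier projection onto $\{|\xi|\ge\lambda/2\}$, and put
$$\Theta_k(\lambda)=k^{k/2}\lambda^{(d-1/2)k}.$$

**Proposition 5.** *There is a constant $C$ such that for every large $\lambda$ there is $u_\lambda\in C^\infty(\mathbb R^n)$ satisfying*

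1. *$\|u_\lambda\|\le2$ and $\|\Pi_\lambda u_\lambda\|\ge1/C$;*
2. *$|\partial^\beta u_\lambda(x)|\le C^{|\beta|+1}\lambda^C(\lambda+|\beta|)^{|\beta|}e^{-\lambda|x|^2/4}$ for all $x$ and $\beta$;*
3. *$\|P^ku_\lambda\|_{L^2(Q_1)}\le C^{k+1}\big(\Theta_k(\lambda)+\lambda^CL_{dk}\big)$ for all $k\geq 0$.*

*Proof.* We construct operators $J$ and $T$ such that $T$ is almost normal and $PJ-\lambda^dJT$ is an acceptable error. We then apply Lemma 4.

Call a $\lambda$-dependent family of functions $F$ *moderate* if
$$\sup_{Q_1}|\partial^\beta F|\le C^{|\beta|+1}\lambda^C(\lambda+|\beta|)^{|\beta|}\quad\text{for all }\beta.$$
Call it *negligible* if
$$\lambda^j\sup_{Q_1}|\partial^\beta F|\le C^{j+|\beta|+1}\lambda^CL_{j+|\beta|}\quad\text{for all }j\in\mathbb N_0\text{ and all }\beta.$$
The product of a moderate and a negligible family is negligible. This follows from Leibniz' rule, the bound $(\lambda+i)^i\le2^i(\lambda^i+L_i)$, and $L_iL_j\le L_{i+j}$.

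**Step 1. Conjugation by a Gaussian.** Let $E(x)=\exp(i\lambda x\cdot\xi_0-\lambda|x|^2/2)$. Its entire extension satisfies
$$|E(x+w)|\le\exp\big(-\lambda|x|^2/4+\lambda|w|+\tfrac32\lambda|w|^2\big)\qquad(x\in\mathbb R^n,\ w\in\mathbb C^n).$$
Cauchy's inequality with radius $|\beta|/(\lambda+|\beta|)$ gives
$$|\partial^\beta E(x)|\le C^{|\beta|}(\lambda+|\beta|)^{|\beta|}e^{-\lambda|x|^2/4}. \tag{3.1}$$
Since $E^{-1}(D/\lambda)E=D/\lambda+\xi_0+ix$, we can write
$$\lambda^{-d}E^{-1}PE=\sum_{|\alpha|\le d}b_\alpha(x)(D/\lambda)^\alpha.$$
Each $b_\alpha$ is a linear combination of the $a_\gamma$, whose coefficients are fixed polynomials in $x$ and $1/\lambda$. Hence $|\partial^\beta b_\alpha|\le C^{|\beta|+1}L_{|\beta|}$ on $Q_4$. Also,
$$b_0(0)=p(0,\xi_0)+O(1/\lambda)=O(1/\lambda).$$

**Step 2. Polynomial approximation.** Let $b$ be one of the $b_\alpha$. Expand it on $Q_4$ in Chebyshev polynomials:
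$$b=\sum_{\nu\in\mathbb N_0^n}c_\nu t_\nu,\qquad t_\nu(x)=\prod_{i=1}^n\cos\big(\nu_i\arccos(x_i/4)\big).$$
As in Lemma 2, the Taylor polynomial of $b$ of degree $k$ at any point of $Q_4$ is bounded by $C$ on a polydisc of radius $1/(Cl_k)$. By Cauchy's inequality, the derivatives of order $k$ of $b(4\cos\theta_1,\dots,4\cos\theta_n)$ are therefore bounded by $C^{k+1}L_k$. Integration by parts gives $H\ge1$, independent of $\lambda$, such that
$$|c_\nu|\le CL_k(H/|\nu|)^k\quad(\nu\ne0,\ k\ge0),\qquad\text{hence}\qquad|c_\nu|\le Ce^{-\sigma(|\nu|/H)}. \tag{3.2}$$

We also need the Bernstein-type inequality
$$|\partial^\beta t_\nu|\le(e|\nu|)^{|\beta|}\quad\text{on }Q_2. \tag{3.3}$$
To prove it, note that $|\arccos'w|\le2$ for $|\operatorname{Re}w|\le3/4$. So $|t_\nu(z)|\le\exp\sum_i\nu_i|\operatorname{Im}z_i|$ when $\operatorname{Re}z\in Q_3$. If $0<|\beta|\le|\nu|$, use Cauchy's inequality with radius $|\beta|/|\nu|$. If $|\beta|>|\nu|$, the derivative vanishes.

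Put $\tilde b=\sum_{|\nu|\le H\lambda}c_\nu t_\nu$. We claim that $b-\tilde b$ is negligible. For $j>n$, we use (3.3) and (3.2) with $k=j+|\beta|$ to obtain, on $Q_1$,
$$\lambda^j|\partial^\beta(b-\tilde b)|\le C^{|\beta|+1}L_{j+|\beta|}\sum_{|\nu|>H\lambda}(H\lambda/|\nu|)^{j}\le C^{|\beta|+1}\lambda^nL_{j+|\beta|}.$$
For $j\le n$, it suffices that $|\partial^\beta b|+|\partial^\beta\tilde b|\le C^{|\beta|+1}\lambda^nL_{|\beta|}$, which follows on taking $k=|\beta|$. This proves the claim. In particular, $\tilde b_0(0)=O(1/\lambda)$.

**Step 3. Conjugation by a heat operator.** Let $R\ge1$ be a large constant, depending only on $n$ and $H$, and set
$$\tau=\frac{12\,\sigma(\lambda)}{(R\lambda)^2}.$$
By Lemma 3, we have $(R\lambda)^{-2}\le\tau\le12/(R^2\lambda)$ and
$$\tau|\xi|^2/4\ge\sigma(|\xi|/R)\qquad\text{for }|\xi|\ge R\lambda, \tag{3.4}$$
$$\lambda\tau|\nu|\le36HR^{-2}\sigma(|\nu|/H)\qquad\text{for }|\nu|\le H\lambda. \tag{3.5}$$

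Let $G=e^{\tau\Delta/2}$ be convolution with $\Gamma(x)=(2\pi\tau)^{-n/2}e^{-|x|^2/(2\tau)}$. For a polynomial $F$ put $F^\sharp=e^{-\tau\Delta/2}F$. This is a finite sum, and $GF^\sharp=F$. Completing the square and shifting the contour gives
$$G\big[e^{ix\cdot\xi}F^\sharp(x-i\tau\xi)\big]=e^{-\tau|\xi|^2/2}e^{ix\cdot\xi}F(x). \tag{3.6}$$

By (3.3) and Taylor's formula, for $x\in Q_2$ and $w\in\mathbb C^n$,
$$|\partial^\beta t_\nu^\sharp(x+w)|\le(e|\nu|)^{|\beta|}\exp\big(en|\nu||w|+e^2n\tau|\nu|^2\big).$$
Suppose $|\nu|\le H\lambda$ and $|w|\le2R\lambda\tau$. By (3.5), the argument of the exponential is then at most $\frac12\sigma(|\nu|/H)$, provided $R$ is large. Moreover, $e^{-\sigma(|\nu|/H)/2}$ decreases faster than every power of $|\nu|$. Summing with (3.2), we obtain for $|w|\le2R\lambda\tau$
$$|\partial^\beta\tilde b^\sharp(x+w)|\le C_\beta\quad(x\in Q_2),\qquad\quad|\tilde b^\sharp(x+w)|\le Ce^{enH\lambda|x|}\quad(x\in\mathbb R^n). \tag{3.7}$$
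For the second bound, expand at $0$ with increment $x+w$.

Similarly, $|t_\nu^\sharp(0)-t_\nu(0)|\le e^2n\tau|\nu|^2\exp(e^2n\tau|\nu|^2)$. Therefore
$$\tilde b_0^\sharp(0)=\tilde b_0(0)+O(\tau)=O(1/\lambda). \tag{3.8}$$

**Step 4. An almost normal operator.** Fix smooth functions $\chi,\psi:\mathbb R^n\to[0,1]$ as follows. The function $\chi$ equals $1$ on $Q_{3/2}$ and is supported in $Q_2$. The function $\psi$ equals $1$ for $|\eta|\le R$ and is supported in $|\eta|\le2R$. Put $\Psi=\psi(D/\lambda)$, and define
$$q(x,\eta)=\psi(\eta)\sum_{|\alpha|\le d}\tilde b_\alpha^\sharp(x-i\tau\lambda\eta)\,\eta^\alpha,$$
$$Sg(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}q(x,\xi/\lambda)\hat g(\xi)\,d\xi,\qquad T=\chi S,\qquad J=E\,G\Psi.$$
Clearly $\|J\|\le1$.

By (3.7), the symbols $\chi q$ have a fixed compact support and are bounded in $C^\infty$, uniformly in $\lambda$. By Fourier inversion,
$$T=\iint\varphi_\lambda(y,\zeta)\,U_{y,\zeta}\,dy\,d\zeta,\qquad U_{y,\zeta}=e^{iy\cdot x}e^{i\zeta\cdot D/\lambda},$$
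where $\iint(1+|y|+|\zeta|)|\varphi_\lambda|\le C$ and $\iint\varphi_\lambda=q(0,0)=\tilde b_0^\sharp(0)$.

Let $f(x)=(\lambda/\pi)^{n/4}e^{-\lambda|x|^2/2}$, so that $\|f\|=1$. The operators $U_{y,\zeta}$ are unitary and satisfy
$$\|[U_{y,\zeta}^*,U_{y',\zeta'}]\|\le\frac{|y\cdot\zeta'-y'\cdot\zeta|}\lambda,\qquad\|U_{y,\zeta}f-f\|\le\frac{C(|y|+|\zeta|)}{\sqrt\lambda}.$$
Together with (3.8), this yields
$$\|T\|\le C,\qquad\|T^*T-TT^*\|\le C/\lambda,\qquad\|Tf\|\le C/\sqrt\lambda. \tag{3.9}$$

**Step 5. The error.** Put $V=PJ-\lambda^dJT$. We show that $Vg$ is negligible, uniformly for $\|g\|\le1$.

By (3.6) and Fubini's theorem, $GSg=\sum_\alpha\tilde b_\alpha(D/\lambda)^\alpha G\Psi g$. Hence
$$Vg=\lambda^dE\Big[\sum_\alpha(b_\alpha-\tilde b_\alpha)(D/\lambda)^\alpha G\Psi g+G(1-\Psi)Tg+G(1-\chi)Sg\Big].$$
Since $\lambda^dE$ is moderate, it suffices to show that the three terms in brackets are negligible.

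For the first term, Cauchy–Schwarz on the Fourier side gives
$$\sup_{\mathbb R^n}|\partial^\beta G\Psi g|\le C\lambda^{n/2}(2R\lambda)^{|\beta|}. \tag{3.10}$$
So $(D/\lambda)^\alpha G\Psi g$ is moderate, and Step 2 applies.

For the second term, (3.4) gives
$$\begin{aligned}\lambda^j|\partial^\beta G(1-\Psi)Tg|&\le\int_{|\xi|\ge R\lambda}|\xi|^{j+|\beta|}e^{-\sigma(|\xi|/R)}e^{-\tau|\xi|^2/4}\,|\widehat{Tg}(\xi)|\,d\xi\\&\le CR^{j+|\beta|}L_{j+|\beta|}\,\tau^{-n/4}.\end{aligned}$$
This suffices, because $\tau^{-1}\le(R\lambda)^2$.

For the third term, (3.7) gives $|Sg(y)|\le C\lambda^{n/2}e^{enH\lambda|y|}$. Let $x\in Q_1$, $y\notin Q_{3/2}$, and $w\in\mathbb C^n$ with $|w|\le1/8$. Then $|x-y|\ge\max\{1/2,\,|y|/(3\sqrt n)\}$, so
$$\operatorname{Re}\sum_i(x_i+w_i-y_i)^2\ge\frac{|x-y|^2}4\ge\frac{|y|}{24\sqrt n}.$$
Since $1/\tau\ge R^2\lambda/12$, for large $R$ we obtain
$$|\Gamma(x+w-y)|\le C\lambda^ne^{-(enH+2)\lambda|y|}.$$
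Thus the entire function $G(1-\chi)Sg$ is bounded by $C\lambda^Ce^{-\lambda}$ on a fixed complex neighbourhood of $Q_1$. Cauchy's inequality and $\lambda^je^{-\lambda}\le j!$ show that it is negligible.

**Step 6. Conclusion.** Put $\varepsilon_0=2^{-n/4}/10$. By (3.9), Lemma 4 applies with $\kappa=C_1/\sqrt\lambda$ for a large constant $C_1$. It gives $v$ with
$$\|v-f\|\le\varepsilon_0,\qquad\|T^kv\|\le2C_1^k(k/\lambda)^{k/2}\quad(k\ge0).$$
Set $u_\lambda=Jv$. Property 2 follows from (3.1) and (3.10).

For property 1, first note that $\|u_\lambda\|\le\|v\|\le2$. Next,
$$\|G\Psi f-f\|\le\|\Psi f-f\|+\tfrac\tau2\|\Delta f\|\le o(1)+C_nR^{-2},$$
where $C_n$ depends only on $n$. This is at most $\varepsilon_0$ for large $R$ and $\lambda$, so $\|u_\lambda-Ef\|\le2\varepsilon_0$. The function $Ef$ has norm $10\varepsilon_0$, and its Fourier transform is a Gaussian centred at $\lambda\xi_0$ with width of order $\sqrt\lambda$. Hence $\|\Pi_\lambda u_\lambda\|\ge7\varepsilon_0$ for large $\lambda$.

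For property 3, write
$$P^ku_\lambda=\lambda^{dk}JT^kv+\sum_{j=0}^{k-1}\lambda^{dj}P^{k-1-j}VT^jv.$$
The first term has norm at most $2C_1^k\Theta_k(\lambda)$.

For the sum, let $k\ge1$, $N=dk$ and $\mu=Nl_N$, so that $L_i\le\mu^i$ for $i\le N$. Step 5 and $\|T\|\le C$ give, on $Q_1$,
$$\lambda^{dj}|\partial^\beta VT^jv|\le C^N\lambda^C\mu^{dj+|\beta|}\qquad\text{for }|\beta|\le d(k-1-j).$$
By Lemma 2, each of the $k$ summands is bounded on $Q_1$ by $C^N\lambda^C\mu^N=C^N\lambda^CL_{dk}$. ∎

## 4. Proofs of Theorems A, B and C(i)

**Lemma 6.** *Let $\lambda_j\to\infty$ and $c_j>0$, with $c_j\lambda_j^m\to0$ for every $m$. There are an infinite set $I\subset\mathbb N$ and signs such that $u=\sum_{j\in I}\pm c_ju_{\lambda_j}$ has the following properties.*

*(a) $u$ is smooth on $\mathbb R^n$ and analytic away from $0$.*

*(b) For each compact $K$ with $Q_4\subset K\subset\Omega$,*
$$\|P^ku\|_{L^2(K)}\le C_K^{k+1}\Big(L^K_{dk}+\sum_jc_j\Theta_k(\lambda_j)\Big)\qquad(k\geq0).$$

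*(c) Let $N$ be a positive sequence. If $(k!)\preceq N$ and $u$ is of class $\{N\}$ near $0$, then*
$$c_j=O\big(e^{-\omega_N(h\lambda_j)}\big)\qquad(j\in I)$$
*for some $h>0$. If $(k!)\lhd N$ and $u$ is of class $(N)$ near $0$, this holds for every $h>0$.*

*Proof.* Let $C$ be the constant of Proposition 5. Choose $I$ so sparse that the proposition applies to all $\lambda_j$ with $j\in I$, that $\sum_{j\in I}\lambda_j^{-1}<\infty$, and that
$$\sum_{i\in I,\ i>j}c_i\le\frac{c_j}{4C}\qquad(j\in I).$$
Then $\sum_{j\in I}c_j\lambda_j^m<\infty$ for every $m$, so the series converges in $C^\infty$.

For $\delta>0$ we have $(\lambda+k)^ke^{-\lambda\delta^2/8}\le C_\delta^kk!$. Property 2 therefore gives
$$|\partial^\beta u(x)|\le C_\delta^{|\beta|+1}|\beta|!\,e^{-|x|^2/8}\qquad(|x|\ge\delta). \tag{4.1}$$
This proves (a). Part (b) follows from property 3 on $Q_1$, and from the remark after Lemma 2 on the rest of $K$.

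Since $\max_\pm\|y\pm z\|\ge\|z\|$, we can choose the signs successively so that
$$\Big\|\Pi_{\lambda_j}\sum_{i\in I,\ i\le j}\pm c_iu_{\lambda_i}\Big\|\ge\frac{c_j}C.$$
Then $\|\Pi_{\lambda_j}u\|\ge c_j/(2C)$ for $j\in I$.

Under the hypotheses of (c), estimate (4.1) gives $\|\partial^\beta u\|\le C_hh^{|\beta|}N_{|\beta|}$ for some, respectively every, $h>0$. By Plancherel's theorem, $\|\Pi_\lambda u\|\le C_h(2\sqrt n\,h/\lambda)^kN_k$. Taking the infimum over $k$ proves (c). ∎

We will use the elementary bound
$$\Theta_k(\lambda)=\lambda^{dk}(k/\lambda)^{k/2}\le\lambda^{dk}+k^{dk}. \tag{4.2}$$

### Proof of Theorem A

For every compact $K$ we have $L^K\preceq M$, and under the additional Beurling hypotheses we have $L^K\lhd M$. In case (a) this holds because $l_k$ is bounded. In case (b) it is Lemma 1 with $M'=M$.

Write $\omega=\omega_M$. Log-convexity gives $M_k=\sup_tt^ke^{-\omega(t)}$. A bound $\omega(t)\ge ct-C$ with $c>0$ would imply $M_k\le e^Cc^{-k}k!$, contrary to (1.3). Hence $\liminf_{t\to\infty}\omega(t)/t=0$.

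Put $\varepsilon_j=2^{-j}$, and choose $t_j\ge\varepsilon_j^{-6}$ with $\omega(t_j)\le\varepsilon_j^{6d+1}t_j$. Set
$$\lambda_j=\varepsilon_jt_j,\qquad c_j=\varepsilon_je^{-\omega(\varepsilon_j^2\lambda_j)}.$$
Since $\varepsilon_j^2\lambda_j\ge\sqrt{\lambda_j}\to\infty$, Lemma 6 applies. Let $u$ be the function it provides.

If $k\le\omega(t_j)$, then $k/\lambda_j\le\varepsilon_j^{6d}$, so
$$\Theta_k(\lambda_j)\le(\varepsilon_j^3\lambda_j)^{dk}\le\varepsilon_j^{dk}M_{dk}\,e^{\omega(\varepsilon_j^2\lambda_j)}.$$
If $k>\omega(t_j)$, then $\lambda_j^{dk}=\varepsilon_j^{dk}t_j^{dk}\le\varepsilon_j^{dk}e^kM_{dk}$, and we use (4.2). In both cases
$$c_j\Theta_k(\lambda_j)\le\varepsilon_j\big(e^k\varepsilon_j^{dk}M_{dk}+k^{dk}\big).$$
Fix $i$. The finitely many terms with $j<i$ sum to at most $C_i^{k+1}k^{dk}$. Therefore Lemma 6(b) gives
$$\|P^ku\|_{L^2(K)}\le C_K^{k+1}\big(C_i^{k+1}L_{dk}^K+e^k2^{-idk}M_{dk}\big),$$
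with $C_K$ independent of $i$. Thus $u$ is a Roumieu vector. Since $i$ is arbitrary, $u$ is a Beurling vector when $L^K\lhd M$ for all $K$.

Suppose that $u$ is of class $\{M\}$ near $0$. For $t\ge M_1$ and $r\ge1$ we have $\omega(rt)\ge\omega(t)+\log r$. So Lemma 6(c) gives, for large $j\in I$,
$$c_j\le Ce^{-\omega(h\lambda_j)}\le Ch^{-1}\varepsilon_j^2e^{-\omega(\varepsilon_j^2\lambda_j)}=Ch^{-1}\varepsilon_jc_j.$$
This is impossible, since $\varepsilon_j\to0$. ∎

### Proof of Theorem B

Taking $t=Bk$ with $B$ large in the definition of $W_k^a$, and using $\omega(t)=o(t)$, shows that $(k!)\lhd W^a$ for every $a$. Hence, for analytic coefficients, $L^K\lhd W^a$ for all $a$.

If (1.4) holds, applying it with $r=k/j$ gives
$$(W_j^{C_0a})^{1/j}/j\le e^{C_0a}\,(W_k^a)^{1/k}/k\qquad(1\le j\le k).$$
By Lemma 1, for Roumieu coefficients we have $L^K\preceq W^a$ for some $a$. For Beurling coefficients we have $L^K\lhd W^a$ for all $a$.

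Put $\rho(\lambda)=\lambda(\omega(\lambda)/\lambda)^{1/(4d)}$. Then $\rho(\lambda)=o(\lambda)$, and $\rho(\lambda)\ge\sqrt\lambda$ for large $\lambda$. We claim that
$$\liminf_{\lambda\to\infty}\frac{\omega(\rho(\lambda))}{\omega(\lambda)}=0.$$
Otherwise there is $B>1$ with $\omega(\lambda)\le B\omega(\rho(\lambda))$ for all large $\lambda$. Then $\omega(\lambda)\le B\omega(\lambda/B^2)$ for large $\lambda$, and iteration gives $\omega(\lambda)=O(\sqrt\lambda)$. Consequently $\rho(\lambda)\le\lambda^{1-1/(9d)}$ for large $\lambda$. Finitely many iterations of $\omega(\lambda)\le B\omega(\lambda^{1-1/(9d)})$ now give $\omega(\lambda)=O(\omega(\sqrt\lambda))$, contrary to the hypothesis. This proves the claim.

Choose $\lambda_j\to\infty$ such that, with $\rho_j=\rho(\lambda_j)$,
$$\frac{\omega(\rho_j)}{\omega(\lambda_j)}\to0,\qquad\gamma_j:=\sqrt{\omega(\rho_j)\,\omega(\lambda_j)}\ge j.$$
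Since $\gamma_j\ge\omega(\sqrt{\lambda_j})$ for large $j$, Lemma 6 applies with $c_j=e^{-2\gamma_j}$. Let $u$ be the resulting function.

Fix $a>0$. If $k\le\sqrt{\lambda_j\omega(\lambda_j)}$, then
$$\Theta_k(\lambda_j)\le\rho_j^{dk}\le e^{a\omega(\rho_j)}W^a_{dk}\le C_ae^{\gamma_j}W_{dk}^a.$$
For larger $k$, the condition $\omega(t)=o(t)$ gives $\lambda_j^{dk}\le e^{a\omega(\lambda_j)}W_{dk}^a\le C_ae^kW_{dk}^a$. With (4.2) we obtain
$$\sum_jc_j\Theta_k(\lambda_j)\le C_ae^kW^a_{dk}+k^{dk}\qquad\text{for every }a>0.$$
By Lemma 6(b), $u$ is a vector of the asserted type.

To show that $u\notin\mathcal E^{\{\omega\}}(\Omega)$, we use the inequality
$$\omega_{W^a}(t)\ge a\omega(t)-\log t\qquad(t\ge1).$$
To prove it, let $\theta\ge0$ be a subgradient of $y\mapsto a\omega(e^y)$ at $\log t$, and put $k=\lfloor\theta\rfloor$. Then $W_k^a\le t^\theta e^{-a\omega(t)}\le t^{k+1}e^{-a\omega(t)}$, as required.

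If $u$ were of class $\{\omega\}$ near $0$, this inequality, Lemma 6(c) and the doubling property of $\omega$ would give $\gamma_j\ge c\,\omega(\lambda_j)$ for some $c>0$ and all large $j\in I$. But $\gamma_j=o(\omega(\lambda_j))$. ∎

### Proof of Theorem C(i)

By Lemma 1, $L^K\preceq(k!^s)$. Apply Lemma 6 with $\lambda_j=j^{s_1}$ and $c_j=e^{-(ds+1)j}$. Since
$$\Theta_k(\lambda_j)=k^{dsk}(j/k)^{(ds-1/2)k}\le k^{dsk}e^{dsj},$$
we get $u\in G^s(\Omega;P)$.

For $N_k=k^{s_1k}$, the term $k=j$ gives $\omega_N(h\lambda_j)\ge j\log h$. If $u$ were of class $G^{(s_1)}$ near $0$, Lemma 6(c) would give $c_j=O(h^{-j})$ along $I$ for every $h$. This is false for $h>e^{ds+1}$. ∎

## 5. Proof of Theorem C(ii)

Here the coefficients are analytic. We use anisotropic Gaussians with a complex quadratic phase, in the manner of classical Gaussian beams.

**The phase.** Let $a=\partial_xp(0,\xi_0)$ and $b=\partial_\xi p(0,\xi_0)$. The dot denotes the bilinear product on $\mathbb C^n$. Replacing $\xi_0$ by $-\xi_0$ changes the sign of $\bar b\cdot a$, so we may assume that $\operatorname{Im}(\bar b\cdot a)\le0$.

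After a rotation, write $x=(x',x'')$, where $\{x''=0\}$ is the real span of $\operatorname{Re}b$ and $\operatorname{Im}b$. Thus $b=(b',0)$, and $x'$ has at most two components. There is a complex symmetric matrix $Z$ with
$$\operatorname{Im}Z\ge0,\qquad a'+Zb'=0.$$
If $b=0$ there is nothing to prove. If $x'$ has one component, take $Z=-a'/b'$. If it has two, put
$$\theta=-\operatorname{Im}(\bar b\cdot a)/|b|^2\ge0,$$
and let $X$ be the unique real matrix with $Xb'=-a'-i\theta b'$. Then $\operatorname{Im}(\bar b'\cdot Xb')=0$, which says that $X$ is symmetric. Take $Z=X+i\theta\,\mathrm{Id}$.

Let $\phi(x)=x\cdot\xi_0+\frac12Zx'\cdot x'$, so that $\operatorname{Im}\phi\ge0$ on $\mathbb R^n$. Write
$$\lambda^{-d}e^{-i\lambda\phi}Pe^{i\lambda\phi}=\sum_{|\alpha|\le d}B_\alpha\,(D/\lambda)^\alpha,\qquad B_\alpha=\frac1{\alpha!}(\partial_\xi^\alpha p)(x,\nabla\phi)+O(1/\lambda).$$
By the choice of $Z$, we have $p(x,\nabla\phi(x))=a''\cdot x''+O(|x|^2)$.

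Fix a compact set $K\subset\Omega$ containing $0$. There is $0<c\le1$ such that the $B_\alpha$ are holomorphic and bounded, uniformly in $\lambda\ge1$, on the polydiscs of radius $c$ centred in $K$. On these polydiscs,
$$|B_0(z)|\le C(|z''|+|z|^2+1/\lambda). \tag{5.1}$$
If $D^\alpha$ is a first derivative in $x''$, then $b''=0$ gives in addition
$$|B_\alpha(z)|\le C(|z|+1/\lambda). \tag{5.2}$$

**The iterates.** For an integer $j\ge1$, put
$$\lambda=j^{s_2},\qquad\varepsilon=(j/\lambda)^{1/3},\qquad y=(x'/\varepsilon,\ x''/\varepsilon^2),\qquad w_j(x)=e^{i\lambda\phi(x)}e^{-j|y|^2}.$$
Then $\lambda^d\varepsilon^2=j^{ds}$ and $1/\lambda\le\varepsilon^3\le1$. Also,
$$D_{x'}/\lambda=\varepsilon^2D_{y'}/j,\qquad D_{x''}/\lambda=\varepsilon D_{y''}/j.$$

Let $x\in K$ and $k\ge1$, and put $Y=1+|y|^2+k/j$. We apply (2.1) in the variable $y$, with $m=k$ and radius
$$r=\min\big\{\sqrt{1+k/j},\ c/\varepsilon\big\}.$$
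Note that $c\le r\le\sqrt Y$ and $k/(jr)\le\sqrt Y+\varepsilon Y/c$. The summands in (2.1) are bounded as follows.

- The term $\alpha=0$ is at most $C\varepsilon^2Y$, by (5.1).
- By (5.2), a first derivative in $x''$ contributes at most $C\min\{1,\varepsilon\sqrt Y\}\,\varepsilon k/(jr)\le C\varepsilon^2Y$.
- Every other term is at most $C\varepsilon^2(k/(jr))^{|\alpha|}\le C\varepsilon^2Y^d$.

On the polydisc, the entire extension of the Gaussian $e^{-j|y|^2}$ is bounded by $e^{-j|y|^2/2+3njr^2}$, and $jr^2\le j+k$. Hence
$$|P^kw_j(x)|\le C^kj^{dsk}\,Y^{dk}\,e^{-j|y|^2/2}\,e^{3nj}.$$
Since $Y\le(1+k/j)(1+j|y|^2/k)$, we have $Y^{dk}e^{-j|y|^2/2}\le C^k(1+k/j)^{dk}$. Therefore
$$\sup_K|P^kw_j|\le C^ke^{3nj}(j+k)^{dsk}\le C^ke^{(3n+ds)j}k^{dsk}. \tag{5.3}$$

Put $B=3n+ds+1$, which does not depend on $K$. On compact sets, each fixed derivative of $w_j$ grows at most polynomially in $j$. So for any $I\subset\mathbb N$ and any signs, the series
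$$u=\sum_{j\in I}\pm e^{-Bj}w_j$$
converges in $C^\infty$. By (5.3), $u\in G^s(\Omega;P)$.

**The lower bound.** Define the seminorms
$$[F]_j=\sup_{0\le t\le4j^{1-s_2}}\big|\partial_t^j\,F(t\xi_0)\big|.$$
We have $w_j(t\xi_0)=\exp(i\lambda t-\zeta t^2)$ with $|\zeta|\le Cj\varepsilon^{-4}$. On the interval $0\le t\le4j/\lambda=4\varepsilon^3$, this gives $|\zeta|t^2\le j/2$ for large $j$.

Thus $|w_j(t\xi_0)|\ge e^{-j}$ on this interval, and the continuous argument of $w_j(t\xi_0)$ runs from $0$ to a value greater than $\pi j$. So $\operatorname{Re}w_j(t\xi_0)$ takes alternating signs, with modulus at least $e^{-j}$, at $j+1$ successive points. No real polynomial of degree less than $j$ can approximate it with uniform error less than $e^{-j}$. Taylor's theorem therefore gives
$$e^{-j}\le[w_j]_j\,\frac{(4j/\lambda)^j}{j!},\qquad\text{hence}\qquad[w_j]_j\ge\Big(\frac{j^{s_2}}{4e^2}\Big)^j.$$

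Choose an infinite set $I$ of large integers, so sparse that $\sum_{i\in I,\,i>j}e^{-Bi}[w_i]_j\le1$ for each $j\in I$. Choose the signs successively as in Lemma 6, now using the seminorms $[\,\cdot\,]_j$. Then
$$[u]_j\ge(4e^{B+2})^{-j}j^{s_2j}-1\qquad(j\in I).$$
The intervals in the definition of $[\,\cdot\,]_j$ shrink to $0$. So $u$ is not of class $G^{(s_2)}$ in any neighbourhood of $0$. ∎
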